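\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title[(Super)additivity via vertex cocycles]{A short proof of the (super)additivity of simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simplicial volume, amenable gluings, invariant means}

\begin{abstract}
We give an elementary proof of Capovilla's superadditivity theorem for gluings along amenable submanifolds of the boundary. The proof replaces the dimensional constant of that theorem by $1$, and shows that its hypotheses imply additivity. It rests on one averaging argument: if a manifold has $\pi_1$-injective boundary, then its simplicial volume is realized by a relative cocycle that depends only on the vertices of lifted simplices.
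\end{abstract}

\maketitle

\section{Introduction}

The simplicial volume $\|M,\partial M\|$, defined by Gromov \cite{Gro82}, measures how efficiently the fundamental class of a manifold $M$ can be represented by real singular cycles. Throughout, manifolds other than covering spaces are compact and oriented, submanifolds are locally flat, and gluing maps reverse orientation. A subspace is $\pi_1$-injective if each of its components is.

Gromov discovered that this invariant behaves well under gluings along subspaces with amenable fundamental group. For pieces all of whose boundary components are amenable, a proof through the bounded cohomology of groups was given by Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti \cite{BBF+14}. Superadditivity for gluings along amenable portions of the boundary was stated by Kuessner \cite{Kue15}. Capovilla \cite{Cap23} identified difficulties in Kuessner's argument, concerning higher homotopy groups and invariant relative cochains. Using multicomplexes and mapping cones, he proved superadditivity under further hypotheses and up to a dimensional constant (see also \cite{Cap25}). Our aim is a direct proof of his theorem, in the following stronger form.

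\begin{introthm}\label{thm:super}
Let $n\geq 2$ and let $M_1,\dots,M_k$ be $n$-manifolds with $\pi_1$-injective boundary. Let $S_1^\pm,\dots,S_h^\pm$ be pairwise disjoint connected $(n-1)$-submanifolds of $\partial M_1\sqcup\dots\sqcup\partial M_k$, and form $M$ by gluing each $S_i^+$ to $S_i^-$. Suppose that each $S_i^\pm$ has amenable fundamental group and is $\pi_1$-injective in the piece containing it. Then
\[
\|M,\partial M\|\geq \|M_1,\partial M_1\|+\dots+\|M_k,\partial M_k\|.
\]
\end{introthm}

\begin{rem*}
In \cite[Theorem 1]{Cap23} the left-hand side carries the factor $(2C_n)^3(n+2)^3$, where $C_n=2\sum_{l=1}^n n!/l!$. That theorem assumes that the pieces are triangulated, that $\partial S_i^\pm$ is connected and $\pi_1$-injective in $\partial M_j$, and that $\pi_1(\partial S_i^\pm)\to\pi_1(S_i^\pm)$ is an isomorphism. Then $\pi_1(S_i^\pm)$ injects into $\pi_1(\partial M_j)$, hence into $\pi_1(M_j)$. So Theorem \ref{thm:super} contains it.
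\end{rem*}

Whether those hypotheses give additivity is left open in \cite{Cap23}. The same tools show that they do.

\begin{introthm}\label{thm:add}
In the situation of Theorem \ref{thm:super}, suppose that for each $i$ either $\partial S_i^\pm$ is empty, or $\partial S_i^\pm$ is connected and $\pi_1(\partial S_i^\pm)\to\pi_1(S_i^\pm)$ is an isomorphism. Then
\[
\|M,\partial M\|= \|M_1,\partial M_1\|+\dots+\|M_k,\partial M_k\|.
\]
\end{introthm}

When all the $S_i^\pm$ are closed, this is \cite[Theorem 4]{Cap23} without its asphericity assumptions. When they are discs we obtain the following, since a $1$-handle is a ball and has vanishing simplicial volume.

\begin{introcor}
For manifolds of dimension $n\geq4$ with $\pi_1$-injective boundary, the simplicial volume is additive under boundary connected sums and is unchanged by attaching $1$-handles.
\end{introcor}

Equality can fail in Theorem \ref{thm:super}: two annuli, which have vanishing simplicial volume, glue along an arc to a pair of pants, which does not.

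Both theorems come from the next result. A \emph{vertex cocycle} is a bounded relative cocycle whose value on a simplex depends only on the vertices of a lift to the universal covering (Definition \ref{def:vertex}).

\begin{introthm}\label{thm:vertex}
Let $X$ be a connected $n$-manifold with $\pi_1$-injective boundary, $n\geq2$. Then $X$ has a vertex cocycle $c$ with $\|c\|_\infty\leq1$ and $\langle c,[X,\partial X]\rangle=\|X,\partial X\|$.
\end{introthm}

The isometric comparison theorems of \cite[Theorem 1.8]{FP12}, \cite{Bla16} and \cite[Theorem 5]{Cap23} play a similar role, but they require $\partial X\hookrightarrow X$ to induce isomorphisms on higher homotopy groups. Without that requirement \cite[Theorem 7]{Cap23} gives a bi-Lipschitz estimate.

We avoid this problem by means of two observations. First, it is enough to evaluate cocycles on \emph{admissible} simplices, whose faces in $\partial X$ form a disjoint union of simplices. For these, no relation between the higher homotopy groups of $X$ and $\partial X$ is needed. Second, only the values of a cocycle on finite relative cycles have to be preserved. We can therefore average over homotopies of a finite complex, and we never need a bounded chain homotopy. The proof uses elementary algebraic topology, invariant means and the Hahn--Banach theorem. It uses no multicomplexes, no mapping cones, and no theorem on bounded cohomology, not even Gromov's Mapping Theorem.

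\begin{rem*}
Several ideas are borrowed. Choosing one simplex in each homotopy class and averaging over the higher homotopy groups, one degree at a time, is Gromov's strategy in the absolute case \cite[Section 3.3]{Gro82}. It is developed in \cite{FM23}, and Ivanov \cite{Iva87,Iva20} performs related averages along towers of fibrations. Section \ref{sec:walls} is a relative version of the usual passage to alternating cochains on a set with amenable stabilizers \cite[Section 2]{BBF+14}. The sum over a tree in Section \ref{sec:super} is that of \cite[Section 4]{BBF+14}. It goes back to Gromov, and versions of it appear in \cite{Kue15,Fri17,Cap23}.
\end{rem*}

\subsection*{Plan of the paper}
Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:vertex} is proved in Section \ref{sec:vertex}, and its cocycle is adapted to amenable submanifolds in Section \ref{sec:walls}. Theorems \ref{thm:super} and \ref{thm:add} are deduced in Sections \ref{sec:super} and \ref{sec:add}.

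\section{Preliminaries}\label{sec:prelim}

Let $X$ be a connected $n$-manifold, with universal covering $\tilde X$ and deck group $\Gamma$. Note that $\partial X$ is $\pi_1$-injective exactly when the components of $\partial\tilde X$ are simply connected. All chains have real coefficients.

\subsection{Simplicial volume}
The number $\|X,\partial X\|$ is the $\ell^1$-distance from a relative fundamental cycle to the subspace $C_n(\partial X)+\partial C_{n+1}(X)$ of $C_n(X)$. The functionals vanishing on this subspace are the relative $n$-cocycles. Every bounded relative cocycle $f$ satisfies
\begin{equation}\label{eq:dual}
\langle f,[X,\partial X]\rangle\leq\|f\|_\infty\cdot\|X,\partial X\|.
\end{equation}
We call $f$ \emph{optimal} if $\|f\|_\infty\leq1$ and $\langle f,[X,\partial X]\rangle=\|X,\partial X\|$. Optimal cocycles exist by the Hahn--Banach theorem.

A \emph{complex} is a finite simplicial complex $K$ with totally ordered vertices, and $K^{(d)}$ is its $d$-skeleton. Through the order, a map $\phi\colon K\to X$ turns each simplex of $K$ into a singular simplex, and each oriented simplicial chain $z$ into a singular chain $\phi_*z$. There are a pair of complexes $(K,L)$, a simplicial relative cycle $z$, and a map
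\begin{equation}\label{eq:fund}
\phi\colon(K,L)\to(X,\partial X)\quad\text{with}\quad[\phi_*z]=[X,\partial X].
\end{equation}
Use a triangulation if $X$ has one. In general, subdivide twice the $\Delta$-complex formed by the simplices of a fundamental cycle \cite[Section 2.1]{Hat02}. The class $[\phi_*z]$ does not depend on the order of the vertices.

\subsection{Vertex cocycles}
A singular simplex of $X$ \emph{spans} $(x_0,\dots,x_m)\in\tilde X^{m+1}$ if one of its lifts has these vertices, in this order.

\begin{defn}\label{def:vertex}
A \emph{vertex cocycle} of $X$ is a bounded $\Gamma$-invariant function $c\colon\tilde X^{n+1}\to\R$ that vanishes on every tuple contained in a single component of $\partial\tilde X$ and satisfies
\[
\delta c(x_0,\dots,x_{n+1})=\sum_{i=0}^{n+1}(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_{n+1})=0.
\]
\end{defn}

We also regard $c$ as a relative singular cocycle, by evaluating it on a tuple spanned by the given simplex.

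\subsection{Means}
A \emph{mean} on a set $E$ is a positive linear functional on $\ell^\infty(E)$ sending $1$ to $1$. We write it as an integral. A group is amenable if it has a translation-invariant mean. Abelian groups and quotients of amenable groups are amenable, and an amenable group acting on a non-empty set preserves a mean on it \cite[Chapter 3]{Fri17}.

The \emph{product} of an ordered list of means $\mu_1,\dots,\mu_r$ is the mean
\[
u\longmapsto\int\cdots\int u(e_1,\dots,e_r)\,d\mu_r(e_r)\cdots d\mu_1(e_1).
\]
It may depend on the order. The following properties are immediate.
\begin{itemize}
\item[(M1)] If $u$ is independent of some variables, the corresponding integrals can be omitted, the others keeping their order.
\item[(M2)] A product of invariant means on groups is invariant on the product group.
\end{itemize}

\section{Proof of Theorem \ref{thm:vertex}}\label{sec:vertex}

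In this section $\partial X$ is $\pi_1$-injective. We start from an optimal cocycle and make it depend on smaller and smaller skeleta of a simplex.

\subsection{Admissible maps}

\begin{defn}
A map $\phi\colon K\to X$ from a complex is \emph{admissible} if it sends into $\partial X$ every simplex whose lift has all its vertices in one component of $\partial\tilde X$. Let $K_\phi$ be the subcomplex of simplices sent into $\partial X$. A \emph{deformation} of $\phi$ is a homotopy starting at $\phi$ that is stationary on the vertices and keeps $K_\phi$ in $\partial X$.
\end{defn}

A deformation does not change the tuples spanned by simplices, so it preserves both admissibility and $K_\phi$. A deformation of the restriction of $\phi$ to a subcomplex extends to $K$: keep the other vertices fixed, and apply the homotopy extension property first over $K_\phi$, inside $\partial X$, and then over $K$.

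If $K=\Delta$ is a simplex, then $\Delta_\phi$ is a union of \emph{disjoint} faces $F_1,\dots,F_s$, one for each component of $\partial\tilde X$ that contains a vertex of a fixed lift. This is the reason for the next lemma.

\begin{lemma}\label{lem:adm}
\leavevmode
\begin{enumerate}
\item Every tuple of points of $\tilde X$ is spanned by an admissible simplex.
\item Let $d\geq2$. If two admissible simplices $\sigma,\sigma'\colon\Delta\to X$ agree on $\Delta^{(d-1)}$, there is a deformation from $\sigma$ to $\sigma'$ that is stationary on $\Delta^{(d-2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that a null-homotopic map defined on a subcomplex extends to the whole complex.

(1) Send the vertices of $\Delta$ to the given points. For each component $B_i$ of $\partial\tilde X$ containing some of them, extend over the corresponding face $F_i$ with values in $B_i$. The map is now defined on a disjoint union of simplices, so it is null-homotopic in $\tilde X$. Extend it to $\Delta$ and project to $X$.

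(2) The two simplices have the same edges, so they span the same tuples, and $\Delta_\sigma=\Delta_{\sigma'}=F_1\sqcup\dots\sqcup F_s$. We construct a map
\[
r\colon\Delta\to\Delta^{(d-1)}\quad\text{with}\quad r|_{\Delta^{(d-2)}}=\mathrm{id},\qquad r(F_i)\subseteq F_i.
\]
The $(d-1)$-skeleton of any simplex is $(d-2)$-connected. Hence the inclusion of $F_i^{(d-2)}$ extends to a map $F_i\to F_i^{(d-1)}$. This defines $r$ on $E=\Delta^{(d-2)}\cup\bigcup_iF_i$. Collapsing each of the disjoint faces $F_i$ to a point shows that $E$ is homotopy equivalent to a CW-complex of dimension at most $d-2$. So $r\colon E\to\Delta^{(d-1)}$ is null-homotopic and extends to $\Delta$.

The straight-line homotopy from the identity to $r$ preserves each $F_i$ and is stationary on $\Delta^{(d-2)}$. It gives the deformation $\sigma\simeq\sigma r=\sigma'r\simeq\sigma'$.
\end{proof}

For an admissible singular simplex $\tau$, put $Z_\tau=\partial X$ if $\tau$ lies in $\partial X$, and $Z_\tau=X$ otherwise. In positive dimension, deformations of $\tau$ that are stationary on its boundary are just homotopies in $Z_\tau$ relative to its boundary. Choose a \emph{preferred} simplex in every such homotopy class. By extension of deformations, for each $d\geq1$ we have:
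\begin{itemize}
\item[(P)] Every admissible map $K\to X$ can be deformed, relative to $K^{(d-1)}$, so that all its $d$-simplices become preferred.
\end{itemize}

\subsection{Averaging over higher homotopy groups}
Fix an optimal cocycle $f_0$. Let $\F$ be the set of functions $f$ from the admissible $n$-simplices to $[-1,1]$ whose linear extensions satisfy
\begin{equation}\label{eq:F}
f(\phi_*z)=f_0(\phi_*z)
\end{equation}
for every admissible map $\phi\colon K\to X$ and every simplicial relative $n$-cycle $z$ of $(K,K_\phi)$. Since $f_0$ is a relative cocycle, the right-hand side is unchanged by deformations of $\phi$.

\begin{prop}\label{prop:descent}
Let $2\leq d\leq n$. If some $f\in\F$ depends only on the restriction of a simplex to its $d$-skeleton, then some $f'\in\F$ depends only on the restriction to the $(d-1)$-skeleton.
\end{prop}

\begin{proof}
\emph{The groups.} For an admissible $(d-1)$-simplex $\tau$, let $G_\tau$ be the group of homotopy classes of homotopies from $\tau$ to itself in $Z_\tau$, relative to the boundary. This is the fundamental group, based at $\tau$, of a fibre of the restriction fibration
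\[
\Map(\Delta^{d-1},Z_\tau)\to\Map(\partial\Delta^{d-1},Z_\tau).
\]
Transport along a contraction of $\tau$ to a point $x$ identifies $G_\tau$ with $\pi_d(Z_\tau,x)$, so $G_\tau$ is abelian. Fix an invariant mean on each $G_\tau$. For an admissible map $\phi\colon K\to X$ put
\[
G_\phi=\prod_{t}G_{\phi|_t},
\]
where $t$ runs over the $(d-1)$-simplices of $K$ in lexicographic order, and give $G_\phi$ the product mean.

\emph{The maps $\phi^g$.} Consider a deformation of $\phi$ that is stationary on $K^{(d-2)}$ and whose final map agrees with $\phi$ on $K^{(d-1)}$. Its restrictions to the $(d-1)$-simplices define an element of $G_\phi$, which we call its \emph{trace}. Traces add under concatenation. By extension of deformations and (P), every $g\in G_\phi$ is the trace of a deformation whose final map has preferred $d$-simplices. Let $\phi^g$ denote any such final map.

We claim that the restriction of $\phi^g$ to $K^{(d)}$ depends only on $\phi$ and $g$. Let $\rho$ be a $d$-simplex of $K$ and put $Z=Z_{\phi|_\rho}$. Then $Z_{\phi|_t}\subseteq Z$ for every facet $t$ of $\rho$. Hence two deformations with trace $g$ give paths in $\Map(\rho,Z)$ that start at the same point and project to homotopic loops in $\Map(\partial\rho,Z)$. By homotopy lifting, their endpoints are homotopic in $Z$ relative to $\partial\rho$. Both are preferred, so they are equal. This proves the claim, and we may define
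\[
f'(\sigma)=\int_{G_\sigma}f(\sigma^g)\,dg\ \in[-1,1].
\]

\emph{The function $f'$ belongs to $\F$.} Take $\phi$ and $z$ as in \eqref{eq:F}. For an $n$-simplex $s$ of $K$, the restriction $\phi^g|_s$ is a valid choice of $(\phi|_s)^{g|_s}$, where $g|_s$ consists of the coordinates of $g$ indexed by faces of $s$. These faces occur in the same order in $s$ and in $K$. Thus (M1) gives
\[
f'(\phi_*z)=\int_{G_\phi}f(\phi^g_*z)\,dg=\int_{G_\phi}f_0(\phi^g_*z)\,dg=f_0(\phi_*z).
\]

\emph{It depends only on the $(d-1)$-skeleton.} If $\sigma$ and $\sigma'$ agree there, then $G_\sigma=G_{\sigma'}$, with the same mean. Lemma \ref{lem:adm}(2) provides a deformation from $\sigma$ to $\sigma'$, with some trace $a$. By concatenation, $(\sigma')^g$ is a valid choice of $\sigma^{a+g}$. So (M2) gives
\[
f'(\sigma')=\int_{G_\sigma}f(\sigma^{a+g})\,dg=f'(\sigma).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:vertex}}
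Starting from $f_0$, apply Proposition \ref{prop:descent} for $d=n,\dots,2$. We obtain $f\in\F$ depending only on the $1$-skeleton. Set
\[
c(x_0,\dots,x_n)=f(\sigma),
\]
where $\sigma$ is an admissible simplex with preferred edges spanning $(x_0,\dots,x_n)$. Such a simplex exists by Lemma \ref{lem:adm}(1) and (P). Its edges are determined by the tuple, because $\tilde X$ and the components of $\partial\tilde X$ are simply connected. So $c$ is well defined and $\Gamma$-invariant, and $\|c\|_\infty\leq1$.

Moreover, $c$ satisfies \eqref{eq:F}: deforming $\phi$ until its edges are preferred changes neither $c(\phi_*z)$ nor $f_0(\phi_*z)$, and afterwards $c(\phi_*z)=f(\phi_*z)$. We apply this identity three times, using Lemma \ref{lem:adm}(1) in the first two.
\begin{itemize}
\item With $K=\Delta^{n+1}$ and $z=\partial\Delta^{n+1}$, it gives $\delta c=0$.
\item With $K=K_\phi=\Delta^n$ and $z=\Delta^n$, it shows that $c$ vanishes on tuples contained in one component of $\partial\tilde X$.
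\item In \eqref{eq:fund}, subdivide so that every simplex with all its vertices in $L$ belongs to $L$. Move the images of the other vertices into the interior of $X$ by a homotopy relative to $L$. Then $\phi$ is admissible and $K_\phi=L$, so $\langle c,[X,\partial X]\rangle=\langle f_0,[X,\partial X]\rangle$.
\end{itemize}
Hence $c$ is an optimal vertex cocycle.\qed

\section{Vertex cocycles and amenable submanifolds}\label{sec:walls}

Let $X$ be as in Theorem \ref{thm:vertex}. Fix finitely many pairwise disjoint connected submanifolds of $X$ with amenable fundamental groups; they may lie in $\partial X$. We call the components of their preimages in $\tilde X$ \emph{walls}.

\begin{prop}\label{prop:walls}
Suppose that each wall meets at most one component of $\partial\tilde X$. Then $X$ has an optimal vertex cocycle such that:
\begin{itemize}
\item[(a)] its value is unchanged when an entry is moved within a wall;
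\item[(b)] it vanishes whenever two entries lie in the same wall.
\end{itemize}
\end{prop}

\begin{proof}
The stabilizer of a wall $W$ is a quotient of one of the given fundamental groups, so it is amenable. It therefore preserves a mean $\mu_W$ concentrated on $W$, which we take concentrated on $W\cap\partial\tilde X$ if this set is non-empty. Make this choice for one wall in each $\Gamma$-orbit and translate it to the others. For $x\in\tilde X$, let $\mu_x=\mu_W$ if $x$ lies in a wall $W$, and let $\mu_x$ be the point mass at $x$ otherwise. The assignment $x\mapsto\mu_x$ is equivariant. If $x$ lies in a component $B$ of $\partial\tilde X$, then by hypothesis $\mu_x$ is concentrated on $B$.

Let $c$ be given by Theorem \ref{thm:vertex}. Extend it to tuples of means on $\tilde X$ by integrating against their product, and identify points with point masses. The extension satisfies $\delta c=0$ by (M1). It vanishes when all the means are concentrated on one component of $\partial\tilde X$. Put
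\begin{align*}
c'(x_0,\dots,x_n)&=c(\mu_{x_0},\dots,\mu_{x_n}),\\
b(x_0,\dots,x_{n-1})&=\sum_{i=0}^{n-1}(-1)^ic(x_0,\dots,x_i,\mu_{x_i},\dots,\mu_{x_{n-1}}).
\end{align*}
Both functions are invariant and vanish on tuples contained in one component of $\partial\tilde X$. The usual prism identity gives $c'-c=\delta b$. So $c'$ is an optimal vertex cocycle, and it satisfies (a).

Its alternation
\[
c''(x_0,\dots,x_n)=\frac1{(n+1)!}\sum_{\pi}\operatorname{sign}(\pi)\,c'(x_{\pi(0)},\dots,x_{\pi(n)})
\]
is a vertex cocycle of norm at most $1$ satisfying (a), and hence (b). For $\phi$ and $z$ as in \eqref{eq:fund}, the number $c''(\phi_*z)$ is the average of $c'(\phi_*z)$ over all orders of the vertices of $K$. Each term equals $\|X,\partial X\|$, so $c''$ is optimal.
\end{proof}

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

We may assume that $M$ and all the $M_j$ are connected. Let $q_j\colon M_j\to M$ be the natural maps, let $S_i\subseteq M$ be the common image of $S_i^+$ and $S_i^-$, and put
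\[
D=\bigcup_jq_j(\partial M_j)=\partial M\cup S_1\cup\dots\cup S_h.
\]
By excision, $H_n(M,D)\cong\bigoplus_jH_n(M_j,\partial M_j)$. Comparing local orientations shows that the image of $[M,\partial M]$ is the sum of the classes $[M_j,\partial M_j]$. Thus every singular $n$-cocycle $c$ of $M$ that vanishes on $C_n(D)$ satisfies
\begin{equation}\label{eq:split}
\langle c,[M,\partial M]\rangle=\sum_j\langle q_j^*c,[M_j,\partial M_j]\rangle.
\end{equation}

Since the $S_i^\pm$ are $\pi_1$-injective, $\tilde M$ has the standard structure of a tree of spaces over the Bass--Serre tree $T$ (see \cite{SW79}; self-gluings are allowed). Namely, $\tilde M$ is a locally finite union of closed \emph{chambers} $P_v$, indexed by the vertices of $T$. Each chamber is a copy of some $\tilde M_j$, embedded by a lift of $q_j$. The group $\pi_1(M)$ permutes the chambers compatibly with their projections to the pieces. The edges of $T$ correspond to the \emph{walls}, that is, to the components of the preimages of the $S_i$. Adjacent chambers meet in the corresponding wall, which lies in the manifold boundary of both, and other pairs of chambers are disjoint. The preimage of $D$ is $\tilde D=\bigcup_v\partial P_v$.

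Apply Proposition \ref{prop:walls} to each $M_j$ and the submanifolds $S_i^\pm$ that it contains. The hypothesis holds because the walls are connected subsets of $\partial\tilde M_j$. We obtain an optimal vertex cocycle $c_j$ of $M_j$, and so a function $c_v$ on $P_v^{n+1}$ for each chamber covering $M_j$.

Define $r_v\colon\tilde M\to P_v$ as follows. On $P_v$ it is the identity. If $x\in P_u\setminus P_v$, let $r_v(x)$ be any point of the wall corresponding to the first edge of the path from $v$ to $u$ in $T$. This wall does not depend on the chamber $P_u$ containing $x$. Set
\begin{equation}\label{eq:sum}
c(x_0,\dots,x_n)=\sum_vc_v\bigl(r_v(x_0),\dots,r_v(x_n)\bigr).
\end{equation}
By (a), the summands do not depend on the points chosen in the walls.

\smallskip
\emph{At most one summand is non-zero.} Let $u\neq v$, and let $W\subseteq P_u$ and $W'\subseteq P_v$ be the first and last walls on the path from $u$ to $v$. As $T$ is a tree, every $x\in\tilde M$ satisfies $r_u(x)\in W$ or $r_v(x)\in W'$. Two of the points $x_0,x_1,x_2$ satisfy the same alternative. By (b), the summand at $u$ or the one at $v$ vanishes.

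Hence $c$ is well defined and $\|c\|_\infty\leq1$. It is invariant because $\pi_1(M)$ permutes the summands, and $\delta c=0$ because this holds for each summand.

\smallskip
\emph{The cocycle $c$ vanishes on $C_n(D)$.} Fix $v$, and assign to $x\in\tilde D$ the component of $\partial P_v$ containing $r_v(x)$. This assignment is constant on each component of $\partial P_v$. It is also constant on $\partial P_u$ for $u\neq v$, since $r_v(P_u)$ lies in one wall. These sets form a locally finite closed cover of $\tilde D$, so the assignment is locally constant. Therefore $r_v$ sends each component of $\tilde D$ into a single component of $\partial P_v$. So every summand of \eqref{eq:sum} vanishes on the vertices of a singular simplex of $\tilde D$.

\smallskip
\emph{We have $q_j^*c=c_j$.} If all the $x_i$ lie in $P_v$, then for $u\neq v$ the points $r_u(x_i)$ lie in one wall. By (b), the sum reduces to $c_v(x_0,\dots,x_n)$.

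\smallskip
Now \eqref{eq:dual} and \eqref{eq:split} give
\[
\|M,\partial M\|\geq\langle c,[M,\partial M]\rangle=\sum_j\langle c_j,[M_j,\partial M_j]\rangle=\sum_j\|M_j,\partial M_j\|,
\]
which proves Theorem \ref{thm:super}.\qed

\section{Proof of Theorem \ref{thm:add}}\label{sec:add}

We keep the notation of Section \ref{sec:super}. To get the opposite inequality we apply Proposition \ref{prop:walls} to $M$ itself and to $S_1,\dots,S_h$. There are two hypotheses to check.

First, $\partial M$ is $\pi_1$-injective. A component of $\tilde D$ is assembled from boundary components of chambers, which are simply connected, by gluing along connected walls in the pattern of a tree. By van Kampen's theorem it is simply connected, so $D$ is $\pi_1$-injective in $M$. Now $D$ is obtained from $\partial M$ by adding the closed $S_i$ as new components and attaching each remaining $S_i$ along its connected boundary. As $\pi_1(\partial S_i)\to\pi_1(S_i)$ is an isomorphism, these attachments do not change fundamental groups. So $\partial M$ is $\pi_1$-injective in $D$, hence in $M$.

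Second, a wall $W$ over $S_i$ meets $\partial\tilde M$ in the preimage of $\partial S_i$ under the covering $W\to S_i$. This set is empty if $S_i$ is closed. Otherwise it is connected, because $\partial S_i$ is connected and $\pi_1(\partial S_i)\to\pi_1(S_i)$ is onto.

Let $c$ be the optimal vertex cocycle of $M$ given by Proposition \ref{prop:walls}. A component of $\tilde D$ is either a wall disjoint from $\partial\tilde M$, or the union of a component $B$ of $\partial\tilde M$ with the walls that meet it. In both cases $c$ vanishes on the tuples it contains. In the first case this is (b), and in the second (a) lets us move all the entries into $B$. So $c$ vanishes on $C_n(D)$, and each $q_j^*c$ is a relative cocycle of $M_j$ of norm at most $1$. By \eqref{eq:split} and \eqref{eq:dual},
\[
\|M,\partial M\|=\langle c,[M,\partial M]\rangle=\sum_j\langle q_j^*c,[M_j,\partial M_j]\rangle\leq\sum_j\|M_j,\partial M_j\|.
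\]
Together with Theorem \ref{thm:super}, this proves Theorem \ref{thm:add}.\qed

\end{document}
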